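\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\claim}{\smallskip\textsl{Claim}: }
\newcommand{\cproof}{\textsl{Proof}: }
\newcommand{\cend}{\hfill$\diamond$\smallskip}

\begin{document}

\title[Nonsolvable groups without characteristic classes]{Composition factors and outer automorphisms of groups without characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $Q\leq\Out(G)$ fix no conjugacy class of involutions of $G$. Fine proved that $G$ is solvable if $Q$ has a normal $2$-complement, that is, if the odd part $k$ of $[Q:O_{2'}(Q)]$ is $1$. With no assumption on $Q$, we show that the alternating composition factors of $G$ have degree at most $3k+1$ and that those of Lie type have rank at most $3k+2$. The linear growth is optimal. We also prove a strong converse to Fine's theorem: every finite group without a normal $2$-complement is the full outer automorphism group of a finite nonsolvable group with no characteristic conjugacy class of nontrivial cyclic subgroups. This determines the outer automorphism groups of the counterexamples to Saksonov's Problem 3.51 in the Kourovka notebook.
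\end{abstract}

\maketitle

\section{introduction}

A finite group $G$ with a fixed-point-free group of automorphisms that is cyclic, or has order prime to $|G|$, is solvable \cite{Row}. In Problem 3.51 of \cite{Kou}, Saksonov asked whether $G$ is solvable as soon as some group of automorphisms fixes none of its nontrivial conjugacy classes. Fine \cite{Fine} showed that this is false in general, but true under an assumption on the acting group. We use his terminology.

\begin{defn}
An \textsl{ordinary triplet} $(G,D_0,D_1)$ consists of finite groups $G$ and $D_0\trianglelefteq D_1$ and an action of $D_1$ on $G$, such that every inner automorphism of $G$ is induced by an element of $D_0$. It is \textsl{wild} if no $D_0$-class of involutions of $G$ is $D_1$-invariant.
\end{defn}

Theorem 1 of \cite{Fine} states that if $(G,D_0,D_1)$ is wild and $D_1/D_0$ has a normal $2$-complement, then $G$ is solvable and $(G/B,D_0,D_1)$ is wild for each $D_1$-invariant $B\leq G$. It relies on the fact that nonabelian simple groups have characteristic classes of involutions \cite{FGS}. Theorem 2 of \cite{Fine} provides, for every finite group $A$, a group $H\rtimes A$ with $H$ solvable and with no characteristic conjugacy class of nontrivial cyclic subgroups. The outer automorphism group of this example is not controlled. Two questions remain.

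\begin{quote}
\textbf{Question 1.} \textit{What can be said about $G$ in a wild triplet when $D_1/D_0$ is arbitrary?}
\end{quote}
\begin{quote}
\textbf{Question 2.} \textit{Exactly which groups $D_1/D_0$ force solvability? Which groups occur as $\Out(G)$ for a counterexample $G$ to Saksonov's problem?}
\end{quote}

Our answer to Question 1 involves the following invariant.

\begin{defn}
For a finite group $Q$, let $\kappa(Q)$ be the odd part of $[Q:O_{2'}(Q)]$. Thus $\kappa(Q)=1$ iff $Q$ has a normal $2$-complement.
\end{defn}

\begin{thm}\label{T1}
Let $(G,D_0,D_1)$ be wild, let $k=\kappa(D_1/D_0)$, and let $S$ be a nonabelian composition factor of $G$. If $S=\Alt(n)$, then $n\leq3k+1$. If $S$ is of Lie type and of rank $\ell$, then $\ell\leq3k+2$. For every prime $k\geq5$ there are examples with $n=k+1$ and examples with $\ell=k-3$.
\end{thm}

So the bounds have the right order of growth. We have not determined the best coefficient of $k$, which lies between $1$ and $3$. The part of Fine's theorem that concerns quotients extends to all primes, with a necessary and sufficient hypothesis.

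\begin{thm}\label{T2}
For a finite group $Q$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item $Q$ has a normal $p$-complement (respectively, $Q$ is $p$-supersolvable).
\item Whenever $(G,D_0,D_1)$ is ordinary, $D_1/D_0\cong Q$, and $G$ has no $D_1$-invariant $D_0$-class of elements (respectively, of subgroups) of order $p$, no quotient of $G$ by a $D_1$-invariant subgroup has such a class.
\end{enumerate}
\end{thm}

The next theorem settles Question 2.

\begin{thm}\label{T3}
For a finite group $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ has no normal $2$-complement.
\item There is a wild triplet $(G,D_0,D_1)$ with $G$ nonsolvable and $D_1/D_0\cong Q$.
\item $Q\cong\Out(G)$ for a finite nonsolvable group $G$ with no characteristic conjugacy class of nontrivial elements.
\item $Q\cong\Out(G)$ for a finite nonsolvable group $G$ with no characteristic conjugacy class of nontrivial cyclic subgroups.
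\end{enumerate}
\end{thm}

The same method lets us prescribe a quotient of $G$ as well.

\begin{thm}\label{T4}
Let $A$ and $Q$ be finite groups, where $Q$ has no normal $2$-complement. Suppose that for each prime $p$ dividing $|A|$, some element of $Q$ of order prime to $(p-1)|A|$ normalizes a $p$-subgroup of $Q$ without centralizing it. Then there is a finite group $G=H\rtimes A$, with $H$ metanilpotent and $\Out(G)\cong Q$, that has no characteristic conjugacy class of nontrivial cyclic subgroups.
\end{thm}

Cornulier \cite{Cor} proved that every finite group is the outer automorphism group of a finite group; see Sambale \cite{Sam} for a group-theoretic proof. Like them, we cut down the automorphism group by adjoining a nilpotent normal subgroup. However, the groups in \cite{Sam} have a characteristic class of involutions, so a different construction is needed here.

Here are some consequences.

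\begin{cor}
Let $N$ be a normal subgroup of a finite group $G$. If $\Alt(n)$ is a composition factor of $N$ for some $n\geq3\kappa(G/N)+2$, then $G=NC_G(a)$ for some involution $a\in N$.
\end{cor}
\begin{proof}
Apply Theorem \ref{T1} to $(N,N,G)$.
\end{proof}

\begin{cor}
The smallest outer automorphism group of a counterexample to Saksonov's problem is $\Alt(4)$.
\end{cor}
\begin{proof}
This is the smallest group without a normal $2$-complement.
\end{proof}

\begin{cor}
For each finite group $A$, the conclusion of Theorem \ref{T4} holds with $Q=\Alt(n)$ for all large $n$. There is no finite group $Q$ for which it holds for all $A$.
\end{cor}
\begin{proof}
Take a prime $q>|A|$. For large $n$, the group $\Alt(n)$ contains $\Z/p\wr\Z/q$ for each prime $p$ dividing $|A|$. The second statement follows from Theorem \ref{T1}.
\end{proof}

\section{notation and conventions}

Groups are finite, except in the proof of Lemma \ref{frat}. The rank of a group of Lie type is the rank of its $BN$-pair. We use the Schur--Zassenhaus theorem and the standard facts on coprime action freely.

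A \textsl{cover} of $Q$ is an epimorphism $\pi:X\to Q$. A subgroup $Y\leq X$ is \textsl{full} if $\pi(Y)=Q$. The cover is \textsl{Frattini} if $X$ is the only full subgroup. We write $\omega(\pi)$ for the set of primes $p$ such that some full subgroup normalizes a subgroup of order $p$ of $\ker\pi$.

An ordinary triplet gives a cover $G\rtimes D_1\to D_1/D_0$, whose kernel induces on $G$ the same automorphisms as $D_0$. Hence the $D_0$-class of an element or subgroup of $G$, or of an invariant quotient of $G$, is $D_1$-invariant iff the stabilizer of that element or subgroup in $G\rtimes D_1$ is full. In the other direction, a cover $\pi:X\to Q$ with $2\notin\omega(\pi)$ gives a wild triplet $(\ker\pi,\ker\pi,X)$.

\section{lemmas and proofs of theorems 1 and 2}

\begin{lem}\label{key}
Let $(\rho,\pi):X\to\Sym(m)\times Q$ be an epimorphism, where $m\geq5$ and $m\geq3\kappa(Q)$. Let $G\trianglelefteq X$ satisfy $G\leq\ker\pi$ and $\rho(G)\geq\Alt(m)$. Then $\pi(C_X(a))=Q$ for some involution $a\in G$.
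\end{lem}
\begin{proof}
Take a counterexample with $|X|+|G|$ minimal, allowing $Q$ to vary. Then $G$ is perfect and $\rho(G)=\Alt(m)$. Put $k=\kappa(Q)$. Let $J_0$ be the kernel of $(\rho,\pi)$ and let $J$ be the preimage of $1\times O_{2'}(Q)$.

\claim $J$ has a normal $2$-complement.

\cproof Let $U$ be a Sylow subgroup of $J_0$, so that $X=J_0N_X(U)$. For $g\in G$ we have $U^g\leq U(G\cap J_0)$, so $U^g$ is conjugate to $U$ under $G\cap J_0$. Hence $G=(G\cap J_0)N_G(U)$, and the pair $N_X(U),N_G(U)$ is again a counterexample. Thus $U\trianglelefteq X$, and $J_0$ is nilpotent.

Now $O_2(J_0)$ is a normal Sylow $2$-subgroup of $J$. Let $R$ be a complement to it in $J$. By conjugacy of complements, $X=O_2(J_0)N_X(R)$ and, as above, $G=(G\cap J)N_G(R)$. Minimality gives $R\trianglelefteq X$. \cend

\claim $J$ is a $2$-group.

\cproof Suppose that $R\neq1$. As $\pi(R)=O_{2'}(Q)$, the lemma applies to $X/R\to\Sym(m)\times Q/O_{2'}(Q)$ and $GR/R$. We get an involution $a\in G$ and a full subgroup $Y\geq R$ that centralizes $aR$. Sylow's theorem in $\langle a\rangle R$ gives $Y=RC_Y(a)$. Also $R=C_R(a)[R,a]$ and $[R,a]\leq G\leq\ker\pi$. So $C_Y(a)$ is full, a contradiction. \cend

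Hence $O_{2'}(Q)=1$, and a Sylow $2$-subgroup of $Q$ has index $k$. Put $P=G\cap J$, so that $G/P\cong\Alt(m)$. Let $c_1,\dots,c_k$ be disjoint $3$-cycles, and let $O$ be a Sylow $3$-subgroup of the preimage of $\langle c_1,\dots,c_k\rangle$ in $G$. We identify $O$ with $\langle c_1,\dots,c_k\rangle$. By the Frattini argument, the image of $N_X(O)$ in $\Sym(m)\times Q$ contains $(\Sym(3)\wr\Sym(k))\times Q$.

\claim $[P,O]\neq1$.

\cproof Otherwise $C_G(P)$ is a normal subgroup of $X$ that maps onto $\Alt(m)$, so it equals $G$. Then $G$ is a perfect central extension of $\Alt(m)$ with kernel the $2$-group $P$. The Schur multiplier of $\Alt(m)$ has order $2$ or $6$, so $|P|\leq2$. If $|P|=2$, then $X$ centralizes $P$. If $P=1$, then the full subgroup $\ker\rho$ centralizes $G$. Both are impossible. \cend

Let $P_0\leq P$ be minimal among the $N_X(O)$-invariant subgroups not centralized by $O$. Then $P_0=[P_0,O]$. The group $Z=\Phi(P_0)$ is centralized by $O$, and hence by $[P_0,O]=P_0$. Put $W=P_0/Z$, so that $C_W(O)=0$.

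Let $\sigma:Q\to\Sym(k)\leq\Sym(3)\wr\Sym(k)$ be the action on the cosets of a Sylow $2$-subgroup. Let $Y$ be the preimage of $\{(\sigma(q),q):q\in Q\}$ in $N_X(O)$. Then $Y$ is full, and it permutes $c_1,\dots,c_k$ with point stabilizers that are $2$-groups.

\claim $C_W(Y)\neq0$.

\cproof The space $W\otimes\F_4$ is a direct sum of weight spaces $W_\lambda$ for nontrivial characters $\lambda:O\to\F_4^\times=\langle\zeta\rangle$. The group $N_X(O)$ can invert the $c_i$ independently. So there is $\lambda$ with $W_\lambda\neq0$ such that $\lambda(c_i)=\zeta$ for exactly one $i$. The stabilizer of $\lambda$ in $Y$ fixes this $c_i$. It is therefore a $2$-group, and it fixes some $0\neq v\in W_\lambda$. The vectors in the $Y$-orbit of $v$ lie in distinct weight spaces. Their sum is a nonzero element of $C_W(Y)\otimes\F_4$. \cend

Take $0\neq w\in C_W(Y)$, and let $M/Z$ be the $O$-submodule generated by $w$. Both $M$ and $M_1=[M,O]$ are $Y$-invariant, and $M=M_1Z$. Choose $g\in M_1$ with $gZ=w$. Since $O$ has no nontrivial fixed point on $M_1/M_1'$, we have $M_1\cap Z\leq M'$. So $Y$ stabilizes the coset $gM'$.

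As $M'\leq Z\leq Z(M)$, the set $[g,M]=\{[g,h]:h\in M\}$ is a subgroup of $Z$. It is centralized by $O$, so it equals $[g^x,M]$ for every $x\in O$. The elements $g^x$ generate $M$ modulo $Z$, whence $[g,M]=M'$. Thus $gM'$ is the $M$-class of $g$. It follows that $Y\leq MC_X(g)$, so $C_X(g)$ is full. The involution in $\langle g\rangle$ now gives a contradiction.
\end{proof}

Call $A\leq S$ \textsl{rigid} if every automorphism of $S$ agrees on $A$ with an inner automorphism of $S$. Subgroups of rigid subgroups are rigid.

\begin{lem}\label{rigid}
For $n\geq7$, the group $\Alt(n)$ has a rigid subgroup $\Sym(n-2)$. A simple group $S$ of Lie type and of rank $\ell\geq9$ has a rigid subgroup $\Sym(\ell-3)$.
\end{lem}
\begin{proof}
The usual copy of $\Sym(n-2)$ in $\Alt(n)$ centralizes a transposition, and $\Aut(\Alt(n))=\Sym(n)$. This gives the first statement.

In the second, $S$ is classical, and it suffices to find a rigid $\Alt(\ell-1)$. We use the description of $\Aut(S)$ in \cite[Chapter 2]{KL}. If $S=PSL_{\ell+1}(q)$, then $\Aut(S)$ is generated modulo $\Inn(S)$ by the field automorphisms, the inverse-transpose map and the matrices $\operatorname{diag}(1,\dots,1,c)$. All of these centralize the even permutations of the first $\ell-1$ basis vectors.

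Otherwise $S=P\Omega(V)$ for a symplectic, unitary or orthogonal space $V$ of Witt index $\ell$, where $\Omega(V)$ is the derived group of the isometry group. Every automorphism of $S$ is induced by a semilinear similarity. Choose mutually orthogonal hyperbolic pairs $(e_i,f_i)$, $1\leq i\leq\ell-1$, with orthogonal complement $V_0$. Let $\Alt(\ell-1)$ permute the pairs and act trivially on $V_0$. Being perfect, it lies in $\Omega(V)$.

As $V_0$ contains a hyperbolic plane, its isometry group supplements $\Omega(V)$ in that of $V$. So by Witt's lemma $\Omega(V)$ is transitive on such systems of pairs. A semilinear similarity with multiplier $c$ can therefore be modified by an element of $\Omega(V)$ so that $e_i\mapsto e_i$ and $f_i\mapsto cf_i$. It then preserves $V_0$ and centralizes $\Alt(\ell-1)$.
\end{proof}

Our examples start from the next lemma, which is a variant of the construction in \cite[Section 4]{Fine}.

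\begin{lem}\label{seed}
Let $A\trianglelefteq E$ and $x\in E$. Let a cyclic group $\langle t\rangle$ act on an elementary abelian $p$-group $V\neq0$ with $C_V(t)=0$. Assume that $|t|$ is prime to $p(p-1)$ and to the order of each element of $xA$. Put $X=V^E\rtimes(E\times\langle t\rangle)$, where $E$ permutes the coordinates regularly and $t$ acts on each coordinate. Let $s:V^E\to V$ be the sum of the coordinates, and let $B=\ker s$. Then the cover
\[
\pi:X\to E/A\times(V\rtimes\langle t\rangle),\qquad fet^i\mapsto(eA,\,s(f)t^i),
\]
has kernel $B\rtimes A$, and $p\notin\omega(\pi)$.
\end{lem}
\begin{proof}
Suppose that a full subgroup $Y$ normalizes a subgroup $\langle g\rangle\leq BA$ of order $p$. For $v\in V$ choose $y=fet\in Y$ with $\pi(y)=(xA,vt)$. The order of $y$ divides $p|e||t|$, and $vt$ is conjugate to $t$. Take $j\equiv1\pmod{|t|}$ divisible by $p|e|$. Then $y^j=f_vt$ with $f_v\in V^E$ and $s(f_v)=v$. The order of $f_vt$ divides $|t|$, which is prime to $p-1$, so $f_vt$ centralizes $g$.

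Since $1-t$ is invertible on $B$, we may conjugate by an element of $B$ and assume that $f_0t=t$. Then $g\in C_{BA}(t)=A$, and $g$ centralizes every $f_v$. So $f_v$ is constant on the orbits of $\langle g\rangle$ on $E$. These have length $p$, so $v=s(f_v)=0$ for all $v\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Fine's theorem $k\neq1$, so $k\geq3$. If one of the bounds fails, then by Lemma \ref{rigid} the group $S$ has a rigid subgroup $\Sym(m)$ with $m\geq3k$. Let $X=G\rtimes D_1$, and choose a chief factor $K/L\cong S^j$ of $X$ with $K\leq G$. Let $G_1/L$ be the diagonal copy of $\Sym(m)$ in $S^j$. It is rigid, because $\Aut(S^j)=\Aut(S)\wr\Sym(j)$. Hence $X=KC_X(G_1/L)$, and $X_1=G_1C_X(G_1/L)$ is full. Conjugation on $G_1/L$ gives a homomorphism $\rho:X_1\to\Inn(G_1/L)\cong\Sym(m)$ with $\rho(G_1)=\Sym(m)$. Lemma \ref{key}, applied to $X_1$ and $G_1$, contradicts wildness.

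For the examples, let $k\geq5$ be prime, and use Lemma \ref{seed} with $p=2$ and $|t|=k$. We may take $E=\Sym(k+1)$, $A=\Alt(k+1)$ and $x$ odd, since the only elements of $E$ of order divisible by $k$ are the $k$-cycles. We may also take $E=A=PSL_{k-2}(r)$, where the prime $r$ is a primitive root modulo $k$, since this group has order prime to $k$. In both cases $\kappa(E/A\times(V\rtimes\langle t\rangle))=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For a group $Y$, put $Y^*=Y$ in the case of elements and $Y^*=Y'Y^{p-1}$ in the case of subgroups. Condition (1) says that $Q^*$ has a normal $p$-complement. In both cases it holds for a group $Y$ whenever it holds for $Y/\Phi(Y)$; see \cite[Kapitel VI]{Hup}.

Assume (1). Let $B\leq G$ be $D_1$-invariant, let $gB\in G/B$ have order $p$, and suppose that the stabilizer $Y_0$ of $gB$ (respectively, of $\langle gB\rangle$) in $G\rtimes D_1$ is full. Let $P$ be a Sylow $p$-subgroup of $\langle g\rangle B\trianglelefteq Y_0$. By the Frattini argument $N_{Y_0}(P)$ is full. Choose a minimal full subgroup $Y$ inside it. Then $Y\to Q$ is a Frattini cover, so $Y^*$ has a normal $p$-complement $R$.

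The group $Y^*$ centralizes $P/(P\cap B)$, so $C_P(R)\neq1$. As $Y^*/R$ is a $p$-group, $C_P(Y^*)\neq1$. In the case of elements, $Y$ therefore centralizes an element of order $p$ of $G$. In the case of subgroups, $Y/Y^*$ is abelian of exponent dividing $p-1$, so $Y$ has an eigenvector in $\Omega_1(Z(C_P(Y^*)))$. This proves (2).

If (1) fails, then $p$ divides the order of $O=O^p(Q^*)$. Let $I$ be the set of $O$-fixed vectors in the regular module $\F_pQ$, and let $M=\F_pQ/I$. The augmentation vanishes on $I$, so $M$ has a quotient of order $p$ on which $Q$ acts trivially. Since $O$ is generated by $p'$-elements, $C_M(O)=0$. As $O$ centralizes every one-dimensional $\F_pQ$-module, $M$ has no $Q$-invariant line. So $(M,1,Q)$ violates (2).
\end{proof}

\section{outer automorphism groups in saksonov's problem}

In this section we prove Theorems \ref{T3} and \ref{T4}. There are two steps. We first construct covers $\pi$ of $Q$ with a suitable kernel and with $\omega(\pi)=\emptyset$. We then enlarge the kernel so that $Q$ becomes its whole outer automorphism group, while $\omega$ remains empty. We begin with three operations on covers.

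\begin{lem}\label{ops}
Let $\pi_1:X_1\to Q_1$ be a cover with kernel $G_1$.
\begin{enumerate}
\item If $Y\to Q_1$ is a cover, then the projection $\pi:X_1\times_{Q_1}Y\to Y$ from the fiber product has kernel $G_1$, and $\omega(\pi)\subseteq\omega(\pi_1)$.
\item If $\varphi:Q_1\to Q$ is a Frattini cover, then $\omega(\varphi\pi_1)\subseteq\omega(\varphi)\cup\omega(\pi_1)$.
\item Let $Q_1$ be a subgroup of index $n$ in $Q$, and let $\rho_1:X_1\to A$ be a homomorphism with $\rho_1(G_1)=A$. There are a cover $\pi:X\to Q$ and a homomorphism $\rho:X\to A$ such that $\omega(\pi)\subseteq\omega(\pi_1)$,
\[
\ker\pi=\{(g_1,\dots,g_n)\in G_1^n:\rho_1(g_1)=\dots=\rho_1(g_n)\},
\]
and $\rho(g_1,\dots,g_n)=\rho_1(g_1)$ on $\ker\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A full subgroup of the fiber product projects to a full subgroup of $X_1$.

(2) A subgroup that is full for $\varphi\pi_1$ is full for $\pi_1$. A subgroup of prime order of $\ker\varphi\pi_1$ either lies in $G_1$ or maps injectively into $\ker\varphi$.

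(3) A transversal containing $1$ gives the usual embedding $Q\leq Q_1\wr\Sym(n)$. Here $Q$ is transitive on the coordinates, $Q_1$ is the stabilizer of the first one, and the first entry of $h\in Q_1$ is $h$. Let $X$ consist of the elements $(x_1,\dots,x_n)\sigma\in X_1\wr\Sym(n)$ that lie over $Q$ and have all $\rho_1(x_i)$ equal. Let $\rho$ be this common value. The natural map $\pi:X\to Q$ is onto because $\rho_1(G_1)=A$.

Suppose that a full subgroup $Y$ normalizes a subgroup $\langle(g_1,\dots,g_n)\rangle\leq\ker\pi$ of order $p$. By transitivity $g_1\neq1$. The stabilizer in $Y$ of the first coordinate projects to a full subgroup of $X_1$ that normalizes $\langle g_1\rangle$.
\end{proof}

The group $Q$ may be too small for our purposes, so we pass to a Frattini cover.

\begin{lem}\label{frat}
Assume that $Q$ has no normal $2$-complement, and let $d\geq1$. There is a Frattini cover $\varphi:Y\to Q$, whose kernel is a $2$-group, with the following properties.
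\begin{enumerate}
\item $\omega(\varphi)=\emptyset$.
\item Some subgroup of $Y$ maps onto a group $\Z/4\times(V\rtimes\langle t\rangle)$, where $V\neq0$ is an elementary abelian $2$-group, $|t|$ is odd and $C_V(t)=0$.
\item $\ker\varphi$ contains two distinct minimal normal subgroups of $Y$ that lie in every subgroup of index at most $d$ in $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tilde Q\to Q$ be the universal $2$-Frattini cover \cite[Chapter 22]{FJ}. Thus $\tilde Q$ is a finitely generated profinite group whose Sylow $2$-subgroups are free pro-$2$ groups, and the kernel $F$ is a pro-$2$ group contained in $\Phi(\tilde Q)$. All subgroups below are closed. A Sylow $2$-subgroup of $Q$ is not cyclic, so by Schreier's formula $F$ is free pro-$2$ of finite rank at least $2$. Recall that subgroups of $F$ are free, and that a free pro-$2$ group which is solvable or has nontrivial center is procyclic. Let $O$ be the subgroup generated by the elements of odd order of $\tilde Q$.

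\claim $C_F(O)=1$.

\cproof The group $O$ maps onto $O^2(Q)$, which has even order, and $\tilde Q$ has no involutions. So there is $1\neq y\in O\cap F$. The normal subgroup $Z=C_F(O)$ lies in $C_F(y)$ and is therefore procyclic. For each $x\in F$ the group $\langle Z,x\rangle$ is metabelian, hence procyclic. So $Z\leq Z(F)=1$. \cend

Call an open normal subgroup $K$ of $\tilde Q$ \textsl{good} if $K\leq F$ and no involution of $F/K$ is central in $\tilde Q/K$. Since $\tilde Q/K\to Q$ is a Frattini cover, this means that it satisfies (1).

\claim Every open subgroup of $\tilde Q$ contains a good subgroup.

\cproof For $N\leq F$ open and normal in $\tilde Q$, define $N^*$ by $N^*/N=C_{F/N}(O)$. If $xN^*\in F/N^*$ is centralized by $O$, then by coprime action each element of odd order centralizes $xN$, so $x\in N^*$. Thus $N^*$ is good. The subgroups $N^*$ form a downward directed family with intersection $C_F(O)=1$, and the claim follows by compactness. \cend

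By the first claim, some $t\in\tilde Q$ of odd order $m$ acts nontrivially on $F$, and hence on $W=F/\Phi(F)$. Let $(F_n)$ be the Zassenhaus filtration of $F$. Its terms are open characteristic subgroups that form a base at $1$. Each $F_n/F_{n+1}$ is an $\F_2Q$-module, and it contains the component of degree $n$ of the free Lie algebra on $W$ \cite{Laz}.

After extending scalars, choose independent eigenvectors $u,v$ of $t$ in $W$, where $u$ is not fixed. The Lie elements of degree $m$ in each of $u$ and $v$ are fixed by $t$, and they do not all vanish. Those of degree $jm+1$ in $u$ and $jm$ in $v$ have the same eigenvalue as $u$, and by Witt's formula the dimension of their span tends to infinity with $j$. Therefore
\begin{equation}\label{lie}
C_{F_{2m}/F_{2m+1}}(t)\neq0,\qquad\dim\,[F_{2jm+1}/F_{2jm+2},t]\longrightarrow\infty .
\end{equation}

Put $T=F_{2m}$. Its abelianization $M$ is a free $\Z_2$-module of finite rank, and $M=C_M(t)\oplus[M,t]$. Both summands are nonzero by (\ref{lie}), the second because $t$ acts nontrivially on $T$. So $T\langle t\rangle$ maps onto $\Z/4\times(V\rtimes\langle t\rangle)$, where $V=[M,t]/2[M,t]$. Choose a good subgroup $K$ that lies in the kernel of this map and in each of the finitely many open subgroups of $\tilde Q$ of index at most $d$.

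By (\ref{lie}) there is $n$ such that $F_n\leq K$ and $F_n/F_{n+1}$ has more than $|Q|$ nontrivial composition factors. Its radical series has at most $|Q|$ layers, so some layer contains two of them. Hence there are open normal subgroups $K_2<K_1\leq K$ of $\tilde Q$ such that $K_1/K_2$ is a direct sum of two nontrivial irreducible modules.

Choose $K_3\trianglelefteq\tilde Q$ maximal subject to $K_3\leq K$ and $K_3\cap K_1=K_2$, and put $Y=\tilde Q/K_3$. Every minimal normal subgroup of $Y$ inside $K/K_3$ lies in $K_1K_3/K_3\cong K_1/K_2$, so it is not central. As $K$ is good, it follows that $K_3$ is good. Thus $Y$ satisfies (1) and (2), and the two summands of $K_1K_3/K_3$ give (3).
\end{proof}

\begin{prop}\label{cover}
If $Q$ has no normal $2$-complement, then it has a cover $\pi$ with nonsolvable kernel and $\omega(\pi)=\emptyset$.
\end{prop}
\begin{proof}
The Mathieu group $M_{10}$ contains $S=\Alt(6)$ with index $2$. All elements of $M_{10}\setminus S$ have order $4$ or $8$, so none of them centralizes an element of order $3$ or $5$. None of them inverts such an element either, since every element of $S$ is conjugate in $S$ to its inverse.

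Take $u\in M_{10}\setminus S$, and let $\sigma$ interchange the two factors in $M_{10}\wr\Sym(2)$. Put $A=S\times S$, $x=(u,1)\sigma$ and $E=A\langle x\rangle$. Then $E/A\cong\Z/4$. If $y\in xA$, then both coordinates of $y^2$ lie outside $S$. If $y$ normalized a subgroup of $A$ of order $3$ or $5$, then $y^2$ would centralize or invert it, which is impossible.

Now take $\varphi:Y\to Q$, $V$ and $t$ from Lemma \ref{frat}. The coset $xA$ consists of $2$-elements. So Lemma \ref{seed} gives a cover $\pi_1$ of $\Z/4\times(V\rtimes\langle t\rangle)$ with kernel $B\rtimes A$, where $B$ is a $2$-group, and with $2\notin\omega(\pi_1)$. The image of a full subgroup in $E$ meets $xA$, so $3,5\notin\omega(\pi_1)$. Thus $\omega(\pi_1)=\emptyset$.

By Lemma \ref{ops}(1) we may pull $\pi_1$ back to a cover of a subgroup of $Y$. Lemma \ref{ops}(3), with $\rho_1$ the map onto the trivial group, then gives a cover of $Y$. Its composition with $\varphi$ is the required cover, by Lemma \ref{ops}(2).
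\end{proof}

We turn to the second step. The use of graphs to control the automorphisms of nilpotent groups goes back to Heineken and Liebeck \cite{HL}. The argument below that forces automorphisms to be monomial is adapted from Dani and Mainkar \cite{DM}.

\begin{prop}\label{rigidify}
Let $\pi:X\to Q$ be a cover with kernel $G$, where $Q$ is nonabelian and $\omega(\pi)=\emptyset$. Let $C_1,C_2\leq Z(G)$ be distinct noncentral minimal normal subgroups of $X$. Assume that they are $2$-groups and lie in every full subgroup. Let $r\geq5$ be a prime not dividing $|X|$. Then $X$ acts on an $r$-group $P$ in such a way that $\Out(P\rtimes G)\cong Q$ and $P\rtimes G$ has no characteristic conjugacy class of nontrivial cyclic subgroups.
\end{prop}
\begin{proof}
Put $C=C_1\times C_2$ and $\bar X=X/C$. Write $\Gamma=\operatorname{Hom}(C,\{\pm1\})=\Gamma_1\times\Gamma_2$, where $\Gamma_i$ is dual to $C_i$. Each $\Gamma_i$ is a nontrivial irreducible $\F_2\bar X$-module. So $|\Gamma_i|\geq4$, and $X$ fixes no nontrivial element of $\Gamma$.

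\smallskip
\textsl{The graph.} Choose distinct large integers $\ell_y$ for $y\in\bar X$. Form a graph $\Sigma$ from the set $\bar X\times\{0,1\}$ by joining $(x,0)$ to $(xy,1)$ with a new path of length $2\ell_y$, for all $x,y\in\bar X$. Left multiplication gives an action of $\bar X$ on $\Sigma$ that is free on the vertices. The graph has no $4$-cycles, and its degrees are $2$ and $|\bar X|\geq6$. It is bipartite, with $\bar X$-invariant sides $\Omega_1,\Omega_2$. The numbers $n_1,n_2$ of orbits on the two sides are large, and $|n_1-n_2|\leq|\bar X|$.

Let $\Delta$ be the bipartite graph on the same sides in which $a\in\Omega_1$ and $b\in\Omega_2$ are adjacent iff they are not adjacent in $\Sigma$.

\claim $\Aut(\Delta)=\bar X$. For any vertices $a\neq a'$ of $\Delta$, some vertex $b\neq a'$ is adjacent to $a$ and not to $a'$.

\cproof As the sides are large, $\Delta$ is connected. Its automorphisms thus preserve the bipartition and are automorphisms of $\Sigma$. They respect the lengths of the added paths, and they preserve or interchange $\bar X\times\{0\}$ and $\bar X\times\{1\}$. Let $f_0,f_1:\bar X\to\bar X$ describe such an automorphism on these two sets.

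If the sets are preserved, then $f_0(x)^{-1}f_1(z)=x^{-1}z$ for all $x,z$, so $f_0=f_1$ is a left multiplication. If they are interchanged, then $f_1(z)^{-1}f_0(x)=x^{-1}z$. This gives $f_0(x)=f_1(x)=f_0(1)x^{-1}$ and then $zx^{-1}=x^{-1}z$, although $\bar X$ is nonabelian.

If $a,a'$ lie on the same side, let $b$ be a $\Sigma$-neighbor of $a'$ that is not a $\Sigma$-neighbor of $a$. Otherwise let $b$ be any $\Delta$-neighbor of $a$ other than $a'$. \cend

\textsl{Weights and triples.} Divide each $\Omega_i$ into a sequence of at least two blocks, each a union of between $|C|$ and $2|C|$ orbits. Since the action is free, there is an equivariant map $w:\Omega_i\to\Gamma_i\setminus\{1\}$ that is surjective on every block. A \textsl{triple} is a sequence $\tau=(a_1,a_2,a_3)$ in the union of two consecutive blocks of one side, such that $w(a_1)w(a_2)=w(a_3)$. Its three entries are distinct. Each vertex lies in at most $K$ triples, where $K$ does not depend on the $\ell_y$.

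\claim One can choose, equivariantly, a common $\Delta$-neighbor $b(\tau)$ of the entries of each triple $\tau$, so that no edge $\{a_j,b(\tau)\}$ is used by two different triples.

\cproof Treat the orbits of triples one at a time, taking $b(\tau)$ from any given vertex orbit for at most $2K$ of them. Call two vertex orbits linked if an edge between them has already been used. An orbit is linked to at most $K+3\cdot2K=7K$ others.

Let $\tau$ represent the next orbit of triples, with entries in $\Omega_i$. There are at most $Kn_i$ orbits of triples in $\Omega_i$. So at most $n_i/2$ vertex orbits of the other side have been taken $2K$ times. At most $21K$ are linked to the orbit of an entry of $\tau$, and at most $3|\bar X|$ contain a $\Sigma$-neighbor of an entry. As $n_1,n_2$ are large, some orbit remains. Choose $b(\tau)$ in it, and put $b(x\tau)=xb(\tau)$ for $x\in\bar X$. These vertices are distinct, so the translates of $\tau$ use distinct edges. \cend

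\textsl{The Lie algebra.} Let $V$ be the direct sum of the $\F_rX$-modules induced from the characters $w(a)$ of $C$, where $a$ runs over representatives of the vertex orbits. It has a basis $(v_a)$ indexed by all the vertices, such that $xv_a=\pm v_{xa}$ for $x\in X$ and $C$ acts on $v_a$ by $w(a)$. The action of $X$ on $V$ is faithful. Let $R\leq\Lambda^2V$ be spanned by the $v_a\wedge v_b$ with $a,b$ not adjacent in $\Delta$. Then $U=\Lambda^2V/R$ has a basis indexed by the edges of $\Delta$.

For a triple $\tau=(a_1,a_2,a_3)$ with $b=b(\tau)$, define a bilinear map $\beta_\tau:V\times U\to U$ by
\[
\beta_\tau(v_{a_1},v_{a_2}\wedge v_b)=\beta_\tau(v_{a_2},v_{a_1}\wedge v_b)=v_{a_3}\wedge v_b,
\]
and by zero on all other pairs consisting of a vertex and an edge. It is $C$-equivariant, and its translate by $x\in X$ is $\pm\beta_{x\tau}$. Summing the translates over $X/C$, for one $\tau$ from each orbit, we get an $X$-equivariant map $\beta=\sum_\tau\pm\beta_\tau$. On $L=V\oplus U$ define
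\[
[v,v']=v\wedge v',\qquad[v,u]=-[u,v]=\beta(v,u),\qquad[u,u']=0
\]
for $v,v'\in V$ and $u,u'\in U$.

No edge is used twice, so $[L,[L,U]]=0$. The Jacobi identity therefore needs checking only for three distinct vectors $v_a$. All its terms vanish unless the three indices are $a_1,a_2,b(\tau)$ for some triple $\tau$. In that case one term vanishes and the other two cancel. Thus $L$ is a Lie algebra of class $3$, generated by $V$, with $[L,L]=U$ and $X\leq\Aut(L)$.

The characters of $C$ on $V$ have exactly one nontrivial component in $\Gamma_1\times\Gamma_2$, and those on $U$ have two. So $C$ fixes no nonzero vector of $L$, and $V$ is the only $C$-invariant complement to $U$.

\claim $N_{\Aut(L)}(G)=X$.

\cproof Let $\alpha\in\Aut(L)$ normalize $G$. Then $\alpha V$ is a $G$-invariant complement to $U$. So $\alpha$ preserves $V$, and hence $R$. It therefore normalizes the Lie algebra
\[
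\mathfrak s=\{h\in\mathfrak{gl}(V):hR\subseteq R\},
\]
where $h$ acts on $\Lambda^2V$ as a derivation. As $\mathfrak s$ contains the diagonal matrices and $r$ is odd, $\mathfrak s$ is spanned by matrix units. Let $a\neq a'$, and take $b$ as in the first claim. The matrix unit $v_{a'}\mapsto v_a$ sends $v_{a'}\wedge v_b\in R$ to $v_a\wedge v_b\notin R$. So $\mathfrak s$ is the diagonal algebra, and $\alpha$ permutes the lines $\langle v_a\rangle$. The resulting permutation lies in $\Aut(\Delta)=\bar X$. After multiplying by an element of $X$, we may assume that $\alpha v_a=\phi(a)v_a$ for all $a$.

For each triple we have $[v_{a_1},[v_{a_2},v_b]]=\pm[v_{a_3},v_b]\neq0$, so $\phi(a_1)\phi(a_2)=\phi(a_3)$. Every nontrivial element of $\Gamma_i$ is a product of two others. Hence two vertices of equal weight in the union of two consecutive blocks complete the same pair $(a_1,a_2)$ to a triple. Going through the blocks, we find that $\phi(a)=\psi(w(a))$ for a function $\psi$ satisfying $\psi(\lambda)\psi(\mu)=\psi(\lambda\mu)$ for distinct nontrivial $\lambda,\mu\in\Gamma_i$. Also $\psi(\mu)=\psi(\lambda)\psi(\lambda\mu)=\psi(\lambda)^2\psi(\mu)$. So $\psi$ extends to a homomorphism $\Gamma\to\{\pm1\}$, which is evaluation at some $c\in C$. Thus $\alpha=c$. \cend

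\textsl{The group.} Since $r>3$, the Lazard correspondence \cite{Laz} turns $L$ into an $r$-group $P$ with $\Aut(P)=\Aut(L)$ and $P/P'\cong V$. The subgroups of order $r$ of $P$ are the lines of $L$.

Consider the conjugation map $P\rtimes X\to\Aut(P\rtimes G)$. Its kernel centralizes $P/P'$, so it lies in $P$. It also centralizes $C$, so it is trivial. Now let $\gamma\in\Aut(PG)$. It preserves $P$, and after composing with conjugation by an element of $P$ we may assume that it preserves $G$. Then $\gamma|_P$ normalizes $G\leq\Aut(P)$. By the last claim, after composing with an element of $X$ we may assume that $\gamma|_P=1$. As $G$ is faithful on $P$, this forces $\gamma=1$. Hence $\Aut(PG)=PX$ and $\Out(PG)\cong Q$.

Finally, suppose that $PG$ has a characteristic class of nontrivial cyclic subgroups. Then some full subgroup $Y\leq PX$ normalizes a subgroup of $PG$ of prime order. Since $\omega(\pi)=\emptyset$, this subgroup lies in $P$. Replacing $Y$ by a complement to $Y\cap P$ and conjugating, we may assume that $Y\leq X$. Then $C\leq Y$. So $C$ acts on a $Y$-invariant line of $L$, by a nontrivial character that is fixed by $Y$. As $C\leq Z(G)$, this character is fixed by $GY=X$, a contradiction.
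\end{proof}

\begin{prop}\label{out}
Assume that $Q$ has no normal $2$-complement. Let $\pi_1:X_1\to Q$ be a cover with kernel $G_1$ and $\omega(\pi_1)=\emptyset$. Then there is a group $G=P\rtimes(G_1\times F)$, with $P$ and $F$ of prime power order, such that $\Out(G)\cong Q$ and $G$ has no characteristic conjugacy class of nontrivial cyclic subgroups.
\end{prop}
\begin{proof}
Take $\varphi:Y\to Q$ from Lemma \ref{frat} with $d=|X_1|$. Let $F=\ker\varphi$, and let $C_1,C_2\leq F$ be the subgroups given by part (3) of that lemma. They are central in the $2$-group $F$, and by part (1) they are not central in $Y$.

The cover $\pi:X=X_1\times_QY\to Q$ has kernel $G_1\times F$, and $\omega(\pi)=\emptyset$ by parts (1) and (2) of Lemma \ref{ops}. Let $Z\leq X$ be full. Since $\varphi$ is Frattini, $Z$ projects onto $Y$. Also $[Z:Z\cap F]\leq[X:F]=d$. So $Z\cap F$, viewed as a subgroup of $Y$, has index at most $d$, and it contains $C_1C_2$. Proposition \ref{rigidify} now applies.
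\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly (4) implies (3). The triplet $(G,\Inn(G),\Aut(G))$ shows that (3) implies (2), and (2) implies (1) by Fine's theorem. Propositions \ref{cover} and \ref{out} show that (1) implies (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $p$ divide $|A|$. Let $t\in Q$, of order prime to $(p-1)|A|$, normalize the $p$-subgroup $T$ without centralizing it. We may assume that $T=[T,t]$. Then $V=T/\Phi(T)$ is nonzero and $C_V(t)=0$. Apply Lemma \ref{seed} with $E=A$, and pull the resulting cover back to $T\langle t\rangle$. Then apply Lemma \ref{ops}(3), with $\rho_1$ the projection onto $E=A$. We get an epimorphism $(\rho_p,\pi_p):X_p\to A\times Q$ with $p\notin\omega(\pi_p)$ and $\ker\pi_p=B_p\rtimes A$, where $B_p$ is the kernel of $(\rho_p,\pi_p)$ and is an elementary abelian $p$-group.

Let $X_1$ be the fiber product of all the $X_p$ over $A\times Q$; if $A=1$, let $X_1=Q$. The cover $\pi_1:X_1\to Q$ has kernel $B\rtimes A$, where $B=\prod_pB_p$. The kernel of $X_1\to X_p$ has order prime to $p$, so $p\notin\omega(\pi_1)$. Thus $\omega(\pi_1)=\emptyset$. Proposition \ref{out} gives the required group $G=H\rtimes A$, in which $H=P\rtimes(B\times F)$ is metanilpotent.
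\end{proof}

\end{document}
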